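\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A zero test for solutions of partial differential equations]
{A zero test for power series solutions of partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
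Equality of power series defined by algebraic ordinary differential
equations has long been known to be decidable. For partial differential
equations, the known tests need finiteness or regularity assumptions on
the initial data. We prove that equality is decidable for the solutions of
all polynomial Cauchy problems, in any number of variables, with initial
data in any effective differential field. More generally, it is decidable
for every formal solution that is determined, to first order, by finitely
many of its coefficients in one variable. For Cauchy problems we also
compute a number of coefficients that suffices for all initial data at
once. With boundary conditions on further hyperplanes, the problem becomes
undecidable.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

Differential equations and initial conditions describe a power series by a
finite amount of data. From such descriptions one can compute any number
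of coefficients of a polynomial expression in the series and their
derivatives. If the expression is nonzero, this computation eventually
shows it. The \emph{zero-test problem} asks for an algorithm that also
terminates when the expression is zero.

For ordinary differential equations there are several such algorithms
\cite{DL84,DL89,Shackell,vdH}. For partial differential equations the
initial data are themselves functions, and the derivatives of a solution
may generate a field of infinite transcendence degree. The problem in this
setting was taken up by P\'eladan-Germa \cite{PG95,PG02}. Her algorithm
for data on a hyperplane covers the regular cases, and leaves the singular
ones open.

In this paper we give a zero test that makes no such distinction. It
applies to all polynomial Cauchy problems, and also to Fuchsian equations,
to perturbation expansions and to overdetermined systems, provided that
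the linearised system has no solutions of arbitrarily high order. We first
state the result for a single solution. We then give a version that is
uniform in the initial data, and show that neither version extends to
boundary value problems.

\subsection{Differential polynomials}

A \emph{differential field} is a field of characteristic zero with
commuting derivations $\partial_1,\dots,\partial_n$, where $n\geq0$. It is
\emph{computable} if its field operations and derivations are computable
and equality in it is decidable. It is \emph{effective} if, in addition,
one can compute an upper bound on the integer roots of a nonzero
univariate polynomial over it. For instance, $\QQ(x_1,\dots,x_n)$ is
effective.

Let $A$ be a differential field. We let the $\partial_i$ act on $A((t))$
coefficientwise, and set
\[ \theta:=t\frac{\partial}{\partial t},\qquad
\Delta:=\{\theta,\partial_1,\dots,\partial_n\}. \]
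The letter $\delta$ always denotes a monomial in these $n+1$ commuting
derivations. If $\Delta$ acts on a commutative ring $S$, then $S[\Delta]$
is the ring of operators $\sum_\delta s_\delta\,\delta$, where the sum is
finite and $s_\delta\in S$.

For a differential subfield $K\subseteq A$, let $R_K$ be the polynomial
ring over $K[t]$ in the variables $\delta y_j$, where $j=1,\dots,m$. It
carries an action of $\Delta$. For a tuple $F$ of elements of $R_K$, we
write $[F]$ for the ideal generated by all $\delta F_i$. A vector
$u\in A[[t]]^m$ gives an evaluation map $R_K\to A[[t]]$, $P\mapsto P(u)$,
which commutes with $\Delta$. For $C\in R_K[\Delta]$, we obtain $C(u)$ by
evaluating the coefficients of $C$.

\subsection{Rigid solutions}

The \emph{linearisation} of $P\in R_K$ at $u$ is the row vector of
operators
\[ d_uP:=\Bigl(\sum_\delta
\frac{\partial P}{\partial(\delta y_j)}(u)\,\delta\Bigr)_{j=1,\dots,m}. \]
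For $F=(F_1,\dots,F_s)$ we write $d_uF$ for the $s\times m$-matrix with
rows $d_uF_i$.

\begin{de}
A solution $u\in A[[t]]^m$ of $F=0$ is \emph{rigid} if there exists a $k$
such that, for every differential field $B\supseteq A$, the linear system
$(d_uF)v=0$ has no nonzero solution $v\in t^kB[[t]]^m$.
\end{de}

Rigidity is usually seen as follows. Call a square matrix $L$ over
$A[[t]][\Delta]$ \emph{Fuchsian} if
\begin{equation}\label{eq:Fuchs}
L=t^e\bigl(J(\theta)+tL'\bigr),
\end{equation}
where $e\geq0$, the matrix $L'$ has entries in $A[[t]][\Delta]$, and $J$
is a matrix over $A[\theta]$ with $\det J\neq0$. We call $J$ the
\emph{indicial matrix} of $L$. There is no restriction on the order
of~$L'$.

\begin{lm}\label{lm:Indicial}
Let $L$ be Fuchsian, and let $v$ be a nonzero vector over $B[[t]]$ with
$Lv=0$. Then the order of $v$ in $t$ is a root of $\det J$. In particular,
a solution $u$ of $F=0$ is rigid if $d_uF$ is Fuchsian.
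\end{lm}

\begin{proof}
Write $v=v_kt^k+\cdots$ with $v_k\neq0$. No element of $\Delta$ lowers the
order in $t$, so the coefficient of $t^{e+k}$ in $Lv$ is $J(k)v_k$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:Cauchy}
Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be polynomials over $K$ in $t$ and the
spatial derivatives $\partial^\alpha y_j$. For each $a\in A^m$, the
\emph{Cauchy problem}
\begin{equation}\label{eq:Cauchy}
\frac{\partial u}{\partial t}=\Phi(u),\qquad u|_{t=0}=a
\end{equation}
has a unique solution $u_a\in A[[t]]^m$. Its coefficients are differential
polynomials in $a$ over $K$, which can be computed recursively. For
$F:=\theta y-t\Phi$, the matrix $d_{u_a}F$ is Fuchsian with indicial
matrix $\theta I$. So $u_a$ is rigid for every $a$.

Equations of higher order in $t$ are brought into this form by adding
unknowns. The spatial order is arbitrary, so besides the polynomial
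Cauchy--Kovalevskaya systems this covers, for instance, the heat and
Korteweg--de Vries equations, whose formal solutions may diverge.
\hfill$\clubsuit$
\end{ex}

\begin{ex}\label{ex:Perturbation}
For $a\in A^m$ and arbitrary $\Phi\in R_A^m$, the equation $y=a+t\Phi$ has
a unique solution, with indicial matrix $I$. The Riccati equation
$y^2+t\,\partial_1y=a^2$ of the WKB method, where $a\in A^\times$, has a
unique solution with constant term $a$, with indicial matrix $2a$. These
solutions are rigid as well. \hfill$\clubsuit$
\end{ex}

\begin{ex}\label{ex:ODE}
Let $n=0$ and $m=s=1$. Then every nonzero operator is Fuchsian. So a
solution of an algebraic ordinary differential equation is rigid as soon
as $d_uF\neq0$. \hfill$\clubsuit$
\end{ex}

\subsection{Main theorem for rigid solutions}

\begin{thm}\label{thm:Main}
Let $A$ be an effective differential field. There is an algorithm that,
given a finite tuple $F$ in $R_A$, a program for the coefficients of a
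rigid solution $u\in A[[t]]^m$ of $F=0$, and an element $Q\in R_A$,
decides whether $Q(u)=0$. The algorithm is uniform in $n$, $m$ and the
algorithms for $A$.
\end{thm}

The algorithm needs no witness of rigidity. Its answer is correct for
every solution, and rigidity is only used to prove that it terminates.
Some hypothesis is necessary: if $F$ is empty, then $u$ is an arbitrary
computable series.

When $d_uF$ is Fuchsian as in \eqref{eq:Fuchs}, a program for $u$ is
obtained from finitely many coefficients. Indeed, let $\tilde u$ be the
truncation of $u$ below degree $k$, where $k>e$. By Taylor's formula, the
coefficient of $t^{e+k}$ in $F(\tilde u)$ is $-J(k)u_k$. This determines
$u_k$ once $k$ exceeds the integer roots of $\det J$.

\begin{cor}\label{cor:Tower}
In the situation of Theorem~\ref{thm:Main}, the subfield of $A((t))$
generated by $A$, $t$ and all $\delta u_j$ is an effective differential
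field for the derivations
$\partial_1,\dots,\partial_n,\partial/\partial t$.
\end{cor}

\begin{proof}
Its elements are quotients $P(u)/P'(u)$, so it is computable by
Theorem~\ref{thm:Main}. Given a nonzero univariate polynomial over it,
clear denominators and expand in $t$ until a nonzero coefficient appears.
This coefficient is a polynomial over $A$ that vanishes at all integer
roots of the given polynomial.
\end{proof}

So the construction can be iterated, one variable at a time. In
particular, equality is decidable for series in $\QQ[[x_1,\dots,x_n]]$
defined by Cauchy problems in $x_n$ whose initial data are defined by
Cauchy problems in $x_{n-1}$, and so on.

\subsection{A version for all initial data}

\begin{thm}\label{thm:Uniform}
Let $K$ be a computable differential field. Given $\Phi$ as in
Example~\ref{ex:Cauchy} and $Q\in R_K$, one can compute an integer $N$
such that, for every differential field $A\supseteq K$ and every
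$a\in A^m$,
\[ Q(u_a)\equiv0\bmod t^N\quad\Longrightarrow\quad Q(u_a)=0. \]
\end{thm}

Thus one can compute a finite system of differential equations for the
initial data whose evolution satisfies the constraint $Q=0$. That $N$
exists follows from the Ritt--Raudenbush basis theorem. The point is to
find it, and the two obvious methods for doing so both fail.

Write $K\{y\}$ for the polynomial ring over $K$ in the $\partial^\alpha
y_j$. A derivation $D$ of $K\{y\}$ is \emph{evolutionary} if it is zero on
$K$ and commutes with the $\partial_i$. For $\Phi=Dy$ and $Q\in K\{y\}$ we
have
\begin{equation}\label{eq:Taylor}
Q(u_a)=\sum_{k\geq0}(D^kQ)(a)\,\frac{t^k}{k!}.
\end{equation}

\begin{ex}\label{ex:Chains}
Let $K=\QQ$ and $n=1$. For $Dy=1$ and $Q=y^2$, the equations $Q=0$ and
$Q=DQ=0$ have the same solutions, and yet $D^2Q=2$. So one cannot stop
when the solution set first repeats.

Next take $Dy=\partial y$, $Dz=0$ and $Q=yz$, so that
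$D^kQ=(\partial^ky)z$. Send $(\partial^iy)(\partial^jz)$ to $\xi^i\eta^j$.
The bilinear part of the differential ideal generated by
$Q,\dots,D^{k-1}Q$ then goes to the span of the $(\xi+\eta)^i\xi^j$ with
$j<k$, and this span does not contain $\xi^k$. So the chain of
differential ideals need not stabilise at all. \hfill$\clubsuit$
\end{ex}

Theorem~\ref{thm:Uniform} extends to several flows, which need not
commute.

\begin{cor}\label{cor:Flows}
Let $K$ be a computable differential field, let $D_1,\dots,D_\ell$ be
evolutionary derivations of $K\{y\}$, and let $S\subseteq K\{y\}$ be
finite. Let $S_\infty$ be the closure of $S$ under $D_1,\dots,D_\ell$.
Then one can compute a finite subset of $S_\infty$ that has the same zeros
as $S_\infty$ in every differential field containing $K$.
\end{cor}

\subsection{Boundary conditions}

In the results above, all data are prescribed at $t=0$. The following
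simple observation shows that this restriction cannot be dropped.

\begin{thm}\label{thm:Boundary}
There is no algorithm for the following problem. The input is a system
\[ \frac{\partial u}{\partial t}=
\Lambda\Bigl(u,v,w,\frac{\partial u}{\partial x_1},
\frac{\partial u}{\partial x_2}\Bigr),\qquad
\frac{\partial v}{\partial x_1}=\frac{\partial u}{\partial x_1},\qquad
\frac{\partial w}{\partial x_2}=\frac{\partial u}{\partial x_2} \]
for $u,v,w\in\QQ[[t,x_1,x_2]]^m$, where $\Lambda$ is linear with
coefficients in $\ZZ[x_1,x_2]$. The question is whether $u_m=0$ for the
unique solution with
\[ u|_{t=0}=(1,0,\dots,0),\qquad v|_{x_1=0}=0,\qquad w|_{x_2=0}=0. \]
\end{thm}

\subsection{Relation to previous work}

The situation of Example~\ref{ex:ODE} is that of the zero tests by
Denef--Lipshitz \cite{DL84,DL89}, Shackell \cite{Shackell} and van der
Hoeven \cite{vdH}; see \cite{CFvdH} for an extension to transseries. The
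use of indicial polynomials, and the assumption that their integer roots
can be bounded, come from this line of work. The test in \cite{vdH}
constructs a zero of $Q$ close to $u$ and then identifies it with $u$. We
instead show that $Q(u)$ is one component of a solution of a linear
Fuchsian system.

For partial differential equations, the closest work is that of
P\'eladan-Germa. In \cite{PG95} she treats systems with finitely many
initial conditions at the origin. In \cite{PG02} she treats certain
systems with conditions along a hyperplane, and solves the regular cases.
Boreale studies identities that hold for all solutions of a coherent
system \cite{Boreale19}, and initial value problems that depend on
finitely many parameters \cite{Boreale22}. In Theorem~\ref{thm:Uniform}
the parameters are arbitrary functions. For $n=0$, that theorem and
Corollary~\ref{cor:Flows} follow from Hilbert's basis theorem; see
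\cite{NY,Clemente}. Denef and Lipshitz \cite{DL84} proved that the
\emph{existence} of a power series solution of a partial differential
equation is undecidable. In Theorem~\ref{thm:Boundary}, existence and
uniqueness are guaranteed.

The ingredients of our proof are classical. Lemma~\ref{lm:Generators} is
the characteristic set argument of Ritt and Kolchin \cite{Kolchin}, and
Lemma~\ref{lm:Annihilator} rests on an Artin--Rees argument for a ring of
differential operators. Our algorithms search for certificates, and we
obtain no bound on their running time.

\subsection{Organisation}
Section~\ref{sec:Rigid} contains the proof of Theorem~\ref{thm:Main}. It
is set up so that it also yields certificates of a special form for Cauchy
problems. From these we derive Theorem~\ref{thm:Uniform} and
Corollary~\ref{cor:Flows} in Section~\ref{sec:Uniform}.
Theorem~\ref{thm:Boundary} is proved in Section~\ref{sec:Boundary}.

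\section{Proof for rigid solutions}\label{sec:Rigid}

Throughout this section, $K\subseteq A$ are differential fields, $R:=R_K$,
and $u\in A[[t]]^m$ is a solution of a system $F=(F_1,\dots,F_s)$ in $R$.
We assume that we are in one of the following two cases.
\begin{itemize}
\item[(R)] $K=A$ and $u$ is rigid.
\item[(C)] $F=\theta y-t\Phi$, as in Example~\ref{ex:Cauchy}.
\end{itemize}
Computability plays no role until the end of the section.

\subsection{Certificates}

\begin{de}
A \emph{certificate} for $Q\in R$ at $u$ consists of a column vector
$P=(P_1,\dots,P_r)$ over $R$ with $P_1=Q$, an $r\times r$-matrix $C$ over
$R[\Delta]$, and an integer $N\geq0$, such that
\begin{itemize}
\item[(a)] all entries of $CP$ lie in $[F]$;
\item[(b)] $C(u)$ is Fuchsian, and the determinant of its indicial matrix
has no integer root $\geq N$; and
\item[(c)] $P(u)\equiv0\bmod t^N$.
\end{itemize}
Here $CP$ is the result of applying the operator $C$ to $P$.
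\end{de}

\begin{lm}\label{lm:Sound}
If $Q$ has a certificate at $u$, then $Q(u)=0$.
\end{lm}

\begin{proof}
By (a) we have $C(u)P(u)=0$. If $P(u)$ were nonzero, then its order would
be less than $N$ by (b) and Lemma~\ref{lm:Indicial}, contradicting (c).
\end{proof}

Our goal is the converse.

\begin{prop}\label{prop:Complete}
Every $Q\in R$ with $Q(u)=0$ has a certificate at $u$. In case {\rm(C)} it
has one whose indicial matrix is $h\,\theta(\theta-1)\cdots(\theta-N+1)I$
for some $h\in A^\times$.
\end{prop}

\subsection{Derivatives}

Let $\fp:=\{P\in R\mid P(u)=0\}$. This is a $\Delta$-stable prime ideal
with $\fp\cap K[t]=0$. Let $E\subseteq A((t))$ be the field of fractions
of $R/\fp$. Linearisation satisfies
\[ d_u(PP')=P(u)\,d_uP'+P'(u)\,d_uP,\qquad
d_u(\delta P)=\delta\circ d_uP. \]
It follows that
\begin{equation}\label{eq:Chain}
d_u(CP)=C(u)\circ d_uP\qquad\text{for all }P\in\fp\text{ and }
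C\in R[\Delta].
\end{equation}

\begin{lm}\label{lm:Generators}
There is a finite tuple $P$ in $\fp$ with the following property. If
$G\in\fp$ and $d_uG=0$, then $HG\in[P]^2$ for some $H\in R\setminus\fp$.
\end{lm}

\begin{proof}
Order the variables $\delta y_j$ first by the degree of $\delta$, then by
$j$, and then lexicographically by $\delta$. Each variable has finitely
many predecessors, $v<w$ implies $\delta v<\delta w$, and $v<\delta v$ for
$\delta\neq1$.

Call a variable $v$ \emph{principal} if $v(u)$ is algebraic over the field
generated over $K(t)$ by the $w(u)$ with $w<v$. For such a $v$, clear
denominators in the minimal polynomial of $v(u)$. This gives a
$P_v\in\fp$ that only involves variables $\leq v$. As the characteristic
is zero, $\partial P_v/\partial v\notin\fp$. For $\delta\neq1$ we have
\[ \delta P_v=\frac{\partial P_v}{\partial v}\,\delta v+
(\text{a polynomial in variables}<\delta v), \]
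so $\delta v$ is principal as well. By Dickson's lemma, there are finitely
many principal variables $v$ such that every principal variable is of the
form $\delta v$. Let $P$ consist of the corresponding $P_v$. For every
principal $w$, the ideal $[P]$ then contains an element $G_w$ that only
involves variables $\leq w$ and satisfies
$\partial G_w/\partial w\notin\fp$. By this triangular shape, the $d_uG_w$
are linearly independent over $E$.

Now let $G$ be as in the statement. Choose a finite initial segment $Z$ of
the variables that contains those of $G$. Let $(S,\fm)$ be the
localisation of $K(t)[Z]$ at the kernel of evaluation at $u$. This is a
regular local ring. The transcendence degree of its residue field over
$K(t)$ is the number of non-principal variables in $Z$, so its dimension
is the number of principal variables in $Z$.

The map $d_u$ extends to $S$ and vanishes on $\fm^2$. Hence the $G_w$ with
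$w\in Z$ principal are linearly independent in $\fm/\fm^2$, and therefore
generate $\fm$. Write $G=\sum_w a_wG_w$ with $a_w\in S$. Then
$0=d_uG=\sum_w a_w(u)\,d_uG_w$, so all $a_w$ lie in $\fm$. Thus $G$ lies
in the ideal of $S$ generated by the products $G_wG_{w'}$, and it remains
to clear denominators.
\end{proof}

\subsection{The linearised module}

The ring $\cO:=E\cap A[[t]]$ is a discrete valuation ring with uniformiser
$t$. Its residue field $\kappa$ is a differential subfield of $A$, and
$\kappa=A$ in case (R). The ring $\cO$ is stable under $\Delta$, and
$\theta\cO\subseteq t\cO$.

Put $\cD:=\cO[\Delta]$. This ring is left Noetherian, because its
associated graded ring for the order filtration is a polynomial ring over
$\cO$. The element $t$ commutes with $\cO$ and the $\partial_i$, while
\begin{equation}\label{eq:Shift}
t^j\,\theta\,t^{-j}=\theta-j\qquad(j\in\ZZ).
\end{equation}
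So conjugation by $t$ is an automorphism of $\cD$, and $t\cD=\cD t$. In
the quotient
\[ \bD:=\cD/t\cD=\kappa[\partial_1,\dots,\partial_n][\theta] \]
the element $\theta$ is central.

Let $M$ be the image of $\cD^m$ in the left module
\[ E[\Delta]^m\Big/\sum_{i=1}^sE[\Delta]\,d_uF_i, \]
and let $\varepsilon_1,\dots,\varepsilon_m\in M$ be the images of the unit
vectors. Then $M$ is a finitely generated left $\cD$-module on which $t$
acts injectively, and $\bM:=M/tM$ is a finitely generated left
$\bD$-module.

\subsection{Torsion}

This is the only step in which we use (R) or (C).

\begin{lm}\label{lm:Torsion}
Every element of $\bM$ is annihilated by a nonzero element of
$\kappa[\theta]$. In case {\rm(C)} we have $\theta\bM=0$.
\end{lm}

\begin{proof}
In case (C), the relation $d_uF_j$ gives $\theta\varepsilon_j\in tM$.
Since $\theta$ is central in $\bD$, it follows that $\theta\bM=0$.

Now consider case (R), and suppose that $\bM$ is not a torsion module over
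$A[\theta]$. We construct solutions of the linearised system of
arbitrarily high order. Write $\cW:=A[\partial_1,\dots,\partial_n]$ and
$\bM_j:=\bM/(\theta-j)\bM$. The latter is a $\cW$-module.

First, $\theta-j$ is injective on $\bM$ for all sufficiently large
integers $j$. Indeed, the kernels of the $\theta-j$ are submodules of the
Noetherian module $\bM$, and their sum is direct.

Second, $\bM_j\neq0$ for all sufficiently large $j$. To see this, filter
$\bD$ by the order in $\partial_1,\dots,\partial_n$, and give $\bM$ the
filtration induced by its generators. The associated graded module is
finitely generated over a commutative polynomial ring over $A[\theta]$. By
generic freeness \cite[Theorem~14.4]{Eisenbud}, there is a nonzero
$g\in A[\theta]$ such that it becomes a free $A[\theta,g^{-1}]$-module
when $g$ is inverted. Its graded pieces then become projective, so the
filtration splits, and $A[\theta,g^{-1}]\otimes_{A[\theta]}\bM$ is free as
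well. It is nonzero since $\bM$ is not torsion. Hence $\bM_j\neq0$
whenever $g(j)\neq0$.

Fix any $k\geq0$ such that both statements hold for all $j\geq k$. Embed
$\bM_k$ in an injective left $\cW$-module $V$. Then $V[[t]]$ is a
$\cD$-module, with the $\partial_i$ acting coefficientwise and
$\theta(vt^j)=jvt^j$. Its subquotient $V_j:=t^jV[[t]]/t^{j+1}V[[t]]$ is a
copy of $V$ on which $t$ and $\theta-j$ act as zero. We claim that
\[ \Ext^1_\cD(M,V_j)=0\qquad\text{for all }j\geq k. \]
Take a free resolution of $M$ over $\cD$. As $t$ is injective on $M$, its
reduction modulo $t$ is a free resolution of $\bM$ over $\bD$. As
$\theta-j$ is injective on $\bM$, a further reduction modulo $\theta-j$
gives a free resolution of $\bM_j$ over $\cW$. Applying $\Hom_\cD(-,V_j)$
to the first resolution is the same as applying $\Hom_\cW(-,V)$ to the
last. The claim follows since $V$ is injective.

By the claim, the nonzero homomorphism $M\to\bM_k\to V_k$ lifts
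successively to $t^kV[[t]]/t^jV[[t]]$ for all $j>k$. In the limit we get a
nonzero homomorphism $\varphi\colon M\to t^kV[[t]]$. The rows $d_uF_i$ lie
in $\cD^m$ and are zero in $M$. So
$v:=(\varphi(\varepsilon_1),\dots,\varphi(\varepsilon_m))$ is a nonzero
solution of $(d_uF)v=0$.

Finally, the actions of the $\partial_i$ on $A$ and $V$ extend to
commuting derivations of the symmetric algebra of the $A$-vector space
$V$, and hence of its field of fractions $B$. We have $v\in t^kB[[t]]^m$.
Since $k$ can be taken arbitrarily large, this contradicts the rigidity
of $u$.
\end{proof}

\subsection{Annihilators}

Call an operator in $\cD$ \emph{admissible} if its image in $\bD$ is a
nonzero element of $\kappa[\theta]$. Products of admissible operators are
admissible. By \eqref{eq:Shift}, so are their conjugates by powers of $t$.

\begin{lm}\label{lm:Annihilator}
Every $p\in M$ is annihilated by an admissible operator. In case {\rm(C)},
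and for every sufficiently large $N$, this operator can be chosen with
image $\theta(\theta-1)\cdots(\theta-N+1)$ in $\bD$.
\end{lm}

\begin{proof}
The sets
\[ M_j:=\{q\in M\mid t^jq\in\cD p\},\qquad j\geq0, \]
are $\cD$-submodules of $M$, because $t^j\cD=\cD t^j$. They form an
ascending chain. So $M_{N-1}=M_N$ for all sufficiently large $N$; fix such
an $N$.

For $q\in M$, Lemma~\ref{lm:Torsion} gives an admissible $L$ with
$Lq\in tM$. The admissible operator $t^jLt^{-j}$ then maps $t^jq$ into
$t^{j+1}M$. Starting from $p$ and doing this for $j=0,\dots,N-1$, we find
an admissible $L_0$ and a $q\in M$ with
\[ L_0p=t^Nq. \]
In case (C) we may take $L=\theta$ at each step, so that
$L_0=\theta(\theta-1)\cdots(\theta-N+1)$.

The displayed equation shows that $q\in M_N=M_{N-1}$. So $t^{N-1}q=L_1p$
for some $L_1\in\cD$. The operator $L_0-tL_1$ annihilates $p$, and it has
the same image in $\bD$ as~$L_0$.
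\end{proof}

\subsection{Lifting}

The previous lemma gives a Fuchsian equation for the linearisation of each
element of $\fp$. We lift these equations to $R$. The error is quadratic,
so it can be absorbed into the operator without changing the value of that
operator at $u$.

\begin{proof}[Proof of Proposition~\ref{prop:Complete}]
Let $P=(P_1,\dots,P_r)$ consist of $P_1:=Q$ followed by the tuple from
Lemma~\ref{lm:Generators}. Each $d_uP_i$ lies in $\cD^m$. Applying
Lemma~\ref{lm:Annihilator} to its image in $M$, we find an admissible
$L_i$ and operators $L_{ik}\in E[\Delta]$ such that
\[ L_i\circ d_uP_i=\sum_{k=1}^sL_{ik}\circ d_uF_k. \]
In case (C) we use the same $N$ for all $i$.

These operators have finitely many coefficients. So there are
$H_1\in R\setminus\fp$ and $C_i,C_{ik}\in R[\Delta]$ with
$C_i(u)=H_1(u)L_i$ and $C_{ik}(u)=H_1(u)L_{ik}$. Put
\[ G_i:=C_iP_i-\sum_{k=1}^sC_{ik}F_k\in\fp. \]
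By \eqref{eq:Chain} we have $d_uG_i=0$. By Lemma~\ref{lm:Generators},
there is an $H_2\in R\setminus\fp$ with $H_2G_i\in[P]^2$ for all $i$.
Hence
\[ H_2G_i=\sum_{j=1}^rC'_{ij}P_j \]
for operators $C'_{ij}\in R[\Delta]$ whose coefficients lie in
$[P]\subseteq\fp$. Define
\[ C:=H_2\diag(C_1,\dots,C_r)-(C'_{ij})_{i,j}. \]
The $i$-th entry of $CP$ is $H_2\sum_kC_{ik}F_k$, so (a) holds. As
$C'_{ij}(u)=0$, we have
\[ C(u)=H_1(u)H_2(u)\diag(L_1,\dots,L_r). \]
Write $H_1(u)H_2(u)=ht^e+\cdots$ with $h\in A^\times$, and let
$g_i\in\kappa[\theta]$ be the image of $L_i$ in $\bD$. Then $C(u)$ is
Fuchsian with indicial matrix $h\diag(g_1,\dots,g_r)$. So (b) holds for
any $N\geq0$ that exceeds the integer roots of the $g_i$, and in case (C)
for the $N$ already chosen. Finally, (c) holds because $P(u)=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We run two searches in parallel. The first computes the coefficients of
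$Q(u)$ one by one, and answers $Q(u)\neq0$ when it finds a nonzero one.

The second enumerates all tuples $(P,C,C^*,e)$. Here $P$ is a vector over
$R_A$ with $P_1=Q$, the matrices $C$ and $C^*$ have entries in
$R_A[\Delta]$ and suitable sizes, and $e\geq0$. For each tuple it first
tests the identity $CP=C^*F$ in $R_A$. It then computes $C(u)$ modulo
$t^{e+1}$, and tests whether $C(u)$ has the form \eqref{eq:Fuchs} with
$\det J\neq0$. If both tests succeed, it computes an $N\geq0$ that exceeds
the integer roots of $\det J$, and tests whether $P(u)\equiv0\bmod t^N$.
If so, it answers $Q(u)=0$. Each of these tests involves only finitely
many coefficients of $u$.

The answer of the second search is correct by Lemma~\ref{lm:Sound}. If
$Q(u)\neq0$, then the first search terminates. If $Q(u)=0$, then the
second search terminates by Proposition~\ref{prop:Complete} in case (R):
the vector $P$ of a certificate satisfies $P(u)=0$, so it passes the last
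test whichever $N$ is computed.
\end{proof}

\section{Proof for all initial data}\label{sec:Uniform}

In this section $K$ is computable and $F=\theta y-t\Phi$.

\subsection{Certificates as formulas}

Let $T$ be the first-order theory consisting of the axioms for
differential fields and the atomic diagram of $K$. Its models are the
differential fields containing $K$, and its axioms are recursively
enumerable.

Let $\Gamma$ be the set of tuples $\gamma=(P,C,e,N)$ such that $P$ is a
vector over $R_K$ with $P_1=Q$, the square matrix $C$ has entries in
$R_K[\Delta]$, the entries of $CP$ lie in $[F]$, and $e,N\geq0$. This set
is recursively enumerable, and it does not depend on the initial data. For
$\gamma\in\Gamma$, let $\psi_\gamma(a)$ be the statement that
$P(u_a)\equiv0\bmod t^N$ and
\[ C(u_a)\equiv h\,t^e\,\theta(\theta-1)\cdots(\theta-N+1)I\bmod t^{e+1}
\qquad\text{for some }h\neq0. \]
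This statement involves finitely many coefficients of $u_a$, and these are
differential polynomials in $a$ over $K$. So $\psi_\gamma$ is a
first-order formula that can be computed from $\gamma$. By
Lemma~\ref{lm:Sound} and case (C) of Proposition~\ref{prop:Complete}, for
all $A\supseteq K$ and $a\in A^m$ we have
\begin{equation}\label{eq:Cover}
Q(u_a)=0\quad\Longleftrightarrow\quad
\psi_\gamma(a)\text{ holds for some }\gamma\in\Gamma.
\end{equation}

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:Uniform}]
Write $Q(u_a)=\sum_kq_k(a)t^k$ with $q_k\in K\{y\}$. By \eqref{eq:Cover},
no model of $T$ contains an $a$ that satisfies all of the formulas
$q_k(a)=0$ and $\neg\psi_\gamma(a)$. By the compactness and completeness
theorems, there are $N\geq0$ and a finite $\Gamma_0\subseteq\Gamma$ such
that $T$ proves
\[ \forall a\ \Bigl(\ \bigwedge_{k<N}q_k(a)=0\ \longrightarrow
\bigvee_{\gamma\in\Gamma_0}\psi_\gamma(a)\Bigr). \]
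We find such $N$ and $\Gamma_0$ by enumerating proofs. By
\eqref{eq:Cover}, this $N$ has the required property.
\end{proof}

\subsection{Several flows}

We use the Ritt--Raudenbush basis theorem: radical differential ideals of
$K\{y\}$ satisfy the ascending chain condition
\cite[Chapter~III]{Kolchin}.

\begin{proof}[Proof of Corollary~\ref{cor:Flows}]
Put $S_0:=S$. Given $S_j$, use Theorem~\ref{thm:Uniform} to compute an
$N_j\geq1$ that works for every $Q\in S_j$ and every $\Phi=D_iy$, and put
\[ S_{j+1}:=\{D_i^kQ\mid Q\in S_j,\ 1\leq i\leq\ell,\ 0\leq k<N_j\}. \]
These sets form an ascending chain of finite subsets of $S_\infty$. By the
basis theorem, there is a $j$ such that $S_j$ and $S_{j+1}$ have the same
zeros in every model of $T$. We find one by enumerating proofs from $T$.

Let $\mathfrak a\subseteq K\{y\}$ consist of the elements that vanish at
all zeros of $S_j$ in all models of $T$. It suffices to show that
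$\mathfrak a$ is stable under each $D_i$, for then
$S_\infty\subseteq\mathfrak a$. Let $a\in A^m$ be a zero of $S_j$, and let
$u_a$ solve \eqref{eq:Cauchy} for $\Phi=D_iy$. Since $a$ is also a zero of
$S_{j+1}$, equation \eqref{eq:Taylor} and the choice of $N_j$ show that
$u_a$ is a zero of $S_j$ in the differential field $A((t))$. So every
$G\in\mathfrak a$ satisfies $G(u_a)=0$, and the coefficient of $t$ gives
$(D_iG)(a)=0$.
\end{proof}

\section{Proof for boundary conditions}\label{sec:Boundary}

\begin{proof}[Proof of Theorem~\ref{thm:Boundary}]
The conditions on $v$ and $w$ say that
\[ u-v=u|_{x_1=0},\qquad u-w=u|_{x_2=0}. \]
After these substitutions, the first equation determines the coefficients
of $u$ in $t$ recursively. So the solution exists and is unique.

Consider a two-counter machine with states $1,\dots,m$, where $1$ is
initial and $m$ is halting. Each state $q<m$ carries one instruction. It
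either increments a counter and moves to a state $p$; or it tests a
counter, moves to $p$ if that counter is zero, and otherwise decrements it
and moves to $p'$. It is undecidable whether such a machine halts when
started with both counters zero \cite{Minsky}.

We define $\Lambda$ as a sum of contributions of the instructions. If $q$
increments the first counter, add $x_1u_q$ to $\Lambda_p$. If $q$ tests
the first counter, add $u_q-v_q$ to $\Lambda_p$ and
$\partial u_q/\partial x_1$ to $\Lambda_{p'}$. Treat the second counter in
the same way, with $x_2$ and $w$ in place of $x_1$ and $v$.

Suppose that after $k$ steps the machine is in state $q$ with counters
$c_1,c_2$. By induction on $k$, the coefficient of $t^k$ in $u$ is then a
positive multiple of $x_1^{c_1}x_2^{c_2}$ times the $q$-th unit vector.
Hence $u_m=0$ if and only if the machine does not halt.
\end{proof}

\begin{re}
This solution is not rigid, since the differential equations allow us to
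add any multiple of $t^k$ with constant coefficients to $v$. The proof
also feeds the boundary values of $u$ back into the equation. We do not
know whether one can decide if the solution of a plain Cauchy problem
\eqref{eq:Cauchy}, with polynomial coefficients and polynomial data,
vanishes on the hyperplane $x_1=0$.
\end{re}

\end{document}
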